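\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\bar{z}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{On the extra phase and the complex trajectories of the exact spin
coherent-state propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Solari-Kochetov phase has been identified formally with the difference
between the classical and the Weyl symbols of a spin Hamiltonian in the
Holstein-Primakoff representation. Rigorous results confirm the corresponding
propagator only near the real classical flow. We prove it globally for any
finite sequence of rotations and one-axis twists whose strengths have a common
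sign or are generic. This class includes the kicked top and Trotter products
for the Lipkin-Meshkov-Glick model. For every initial and almost every final
state, and to any prescribed exponential accuracy, the exact propagator is a
finite integer combination of Borel-resummed contributions of complex
trajectories. One trajectory dominates, and it gives an expansion to all orders
in $1/S$ with relative error. The result extends to coupled spins. The main
step is a bound, derived from Ax's transcendence theorem, which keeps the
steepest-descent flow from escaping to infinity.
\end{abstract}

\maketitle

\section{Introduction}

The semiclassical spin coherent-state propagator is a sum over classical paths.
These paths are complex unless the final state lies on the real trajectory
through the initial one. Each term carries an extra phase, found by Solari
\cite{solari}, Kochetov \cite{koch} and Vieira and Sacramento \cite{vieira}, and
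traced to an anomaly by Stone, Park and Garg \cite{stone}. Pletyukhov
\cite{plet} showed that the Holstein-Primakoff representation turns this phase
into the difference between the classical and the Weyl symbols of the
Hamiltonian. He verified this for linear Hamiltonians and for
$\hat s_+^n+\hat s_-^n$, and stated it for general polynomials. A form based on
the rotation-covariant Weyl symbol was given later \cite{blgs}, and the formula
was extended to many spins \cite{bg}.

These derivations are formal. The rigorous theory covers very general
Hamiltonians, but it is local in the endpoints. Charles and Le Floch \cite{clf}
obtain a full expansion on the graph of the real flow, and the bound
$O(S^{-\infty})$ away from it. In the analytic setting, Deleporte and Zelditch
\cite{dz} and Deleporte and Le Floch \cite{dlf} treat complex trajectories close
to the real phase space, with errors $O(e^{-cS})$ for some small $c$. For
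distant endpoints the propagator can be far smaller than these errors.

In that regime there are in general infinitely many complex trajectories, and
the sum over all of them diverges. In numerical work they are selected case by
case \cite{novaes}. The proper tool for the selection is the theory of Lefschetz
thimbles \cite{pham,witten}, and the Stokes phenomenon behind it has been studied
in detail for the quantum H\'enon map, whose action is a polynomial \cite{shudo}.
Thimble decompositions, however, require that the gradient flow does not escape
to infinity. This is usually imposed as a hypothesis; see Ref.~\cite{cf} for a
recent account. For a spin the action is not a polynomial, and the property has
to be proved.

In this paper we prove it for evolutions composed of rotations and twists, with
any number of pulses of any size. We deduce that the prescription of
Ref.~\cite{plet} describes the exact propagator for almost all endpoints, however
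small the propagator is. To our knowledge this is the first such result for a
class of spin systems that includes chaotic ones.

Section \ref{phase} fixes the notation and recalls the symbols. In
Sec.~\ref{flat} we decompose a class of integrals over flat space into thimbles.
The main theorem is stated in Sec.~\ref{prop}. It is proved in Sec.~\ref{exact},
where the extra phase is extracted from the exact propagator.

\section{\label{phase}Complex phase space and spin symbols}

Put $N=2S$ and regard the spin as the symmetric part of $N$ spins $1/2$. In the
basis $(\downarrow,\uparrow)$ the spin-$1/2$ matrices $\btau$ are given by
\begin{equation}
{\bf C}\cdot\btau=\frac12\begin{pmatrix}-C_3&C_+\\ C_-&C_3\end{pmatrix},
\qquad C_\pm=C_1\pm iC_2 .
\label{tau}
\end{equation}
We use the unnormalized coherent states $|z\rangle=e^{z\hat s_+}|S,-S\rangle$,
which are the $N$th tensor powers of $(1,z)^T$. If $\hat g$ represents
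$g\in{\rm SL}(2,\C)$, then
\begin{equation}
\langle z_f|\hat g|z_i\rangle=(xgy)^N,\qquad x=(1,\bz_f),\quad y=(1,z_i)^T .
\label{power}
\end{equation}

The complex phase space is the set of $2\times2$ matrices $\Pi$ with $\Pi^2=\Pi$
and ${\rm tr}\,\Pi=1$. The classical spin is ${\bf m}={\rm tr}\,(\btau\Pi)$. In
the stereographic chart $\Pi=(1,z)^T(1,\bz)/(1+\bz z)$, where $z$ and $\bz$ are
independent complex numbers.

Let $\hat H=Nf(\hat{\bf s}/N)$, where $f$ is a polynomial and products are
ordered symmetrically. The classical Hamiltonian is $H=Nf({\bf m})$. A
{\it trajectory} is a solution of
\begin{equation}
\dot\Pi=-i[{\bf C}\cdot\btau,\Pi],\quad {\bf C}=\nabla f({\bf m}),\qquad
\Pi(0)y=y,\quad x\Pi(T)=x .
\label{eom}
\end{equation}
In the chart these are Hamilton's equations with $z(0)=z_i$ and $\bz(T)=\bz_f$.

The Holstein-Primakoff Weyl symbols of the generators are \cite{plet}
\begin{equation}
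(\hat{\bf s})_W=N{\bf m}-{\bf d}+O(1/N),\qquad
{\bf C}\cdot{\bf d}=\tfrac12C_3-\tfrac14(C_+z+C_-\bz),
\label{d}
\end{equation}
as formal series in $1/N$. The first-order Moyal terms are antisymmetric, so they
cancel in symmetrized products. Hence $H_W=H-\delta H+O(1/N)$ with
\begin{equation}
\delta H=\nabla f({\bf m})\cdot{\bf d} .
\label{dH}
\end{equation}
The prescription of Ref.~\cite{plet} assigns to a trajectory $\gamma$ the term
\begin{equation}
K_\gamma=\left[\frac{i}{N}\,(1+\bz_fz(T))(1+\bz(0)z_i)\,
\frac{\partial^2{\cal R}}{\partial z_i\partial\bz_f}\right]^{1/2}
\exp\left\{i{\cal R}+i\int_0^T\delta H\,dt\right\},
\label{Kg}
\end{equation}
where
\begin{equation}
{\cal R}=-\frac{iN}{2}\big[\ln(1+\bz_fz(T))+\ln(1+\bz(0)z_i)\big]
-\int_0^T\left[\frac{iN}{2}\,\frac{\dot\bz z-\bz\dot z}{1+\bz z}+H\right]dt .
\label{R}
\end{equation}
The logarithm of $1+\bz z$ is taken continuously along $\gamma$.

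For completeness we check, for every $f$, that this is the Solari-Kochetov
formula. The latter uses the covariant symbol $H^{cov}$ and the phase
$\frac12\int\phi_{SK}\,dt$, where
\[
\phi_{SK}=\frac1{2N}\left[\partial_{\bz}\big((1+\bz z)^2\partial_zH\big)
+\partial_z\big((1+\bz z)^2\partial_{\bz}H\big)\right].
\]
Let $\sigma_{ab}=\frac14\delta_{ab}-m_am_b$ be the covariance matrix of one spin
$1/2$. It is also the symmetric part of
$(1+\bz z)^2\partial_zm_a\partial_{\bz}m_b$. Taking expectations in a product
state, and applying the chain rule to $\phi_{SK}$, we find
\[
H^{cov}=H+\tfrac12\sigma_{ab}\,\partial_a\partial_bf+O(1/N),\qquad
\tfrac12\phi_{SK}=\delta H+\tfrac12\sigma_{ab}\,\partial_a\partial_bf .
\]
Thus $\frac12\phi_{SK}=H^{cov}-H_W+O(1/N)$. Replacing $H$ by $H^{cov}$ changes the
action by $-\int(H^{cov}-H)\,dt+O(1/N)$, so the two formulae agree up to a factor
$1+O(1/N)$. Nothing below depends on the formal calculus: we take
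(\ref{dH})--(\ref{R}) as definitions.

\section{\label{flat}Flat-space integrals and their thimbles}

Call a real symmetric $n\times n$ matrix $Q$ {\it admissible} if $B^TQB$ is
invertible for every integer matrix $B$ with linearly independent columns. Every
definite matrix is admissible. For $a\in\C^n$ and a nonzero polynomial $p$ of
degree at most $q$, put
\begin{equation}
F(\theta)=e^{\Phi(\theta)}
=\exp\left(\tfrac i2\theta^TQ\theta+a\cdot\theta\right)
p(e^{i\theta_1},\dots,e^{i\theta_n}),\qquad u=\ln|F| .
\label{F}
\end{equation}
The function $F$ is entire, and $\nabla\Phi$ is single-valued on
$X=\{F\ne0\}\subset\C^n$. Critical points will always mean those of $\Phi$ in
$X$.

Let ${\cal C}$ be the real $n$-plane obtained by turning each principal axis of
$Q$ through $\pm\pi/4$, according to the sign of the eigenvalue. On ${\cal C}$ the
function $F$ has Gaussian decay. We study
\begin{equation}
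I_N=Z_N\int_{\cal C}F^N\,d^n\theta,\qquad
Z_N^{-1}=\int_{\cal C}e^{iN\theta^TQ\theta/2}\,d^n\theta\propto N^{-n/2}.
\label{I}
\end{equation}

The gradient of $\Phi$ has the form
\begin{equation}
\nabla\Phi=iQ\theta+\eta(e^{i\theta}),\qquad
\eta_j(w)=a_j+iw_j\,\partial_jp(w)/p(w).
\label{grad}
\end{equation}
Equip ${\cal M}=(\C^*)^n\times\C^n$ with the symplectic form
$\omega=\sum d\eta_j\wedge dw_j/w_j$. A subvariety is {\it isotropic} if $\omega$
vanishes on its smooth part. The closure $\Lambda$ of the graph of $\eta$ is an
isotropic algebraic variety, because $\sum\eta_j\,dw_j/w_j$ is closed. We need
three known facts.

(i) {\it Ax's theorem} \cite{ax}. If holomorphic functions $\psi_1,\dots,\psi_k$
on a disc are linearly independent over $\mathbb Q$ modulo constants, then
$\C(\psi_1,\dots,\psi_k,e^{\psi_1},\dots,e^{\psi_k})$ has transcendence degree at
least $k+1$ over $\C$.

(ii) Every subvariety of an isotropic algebraic variety is isotropic, even if it
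lies in the singular locus \cite[Sec.~1.3]{cg}.

(iii) A sequence of projective varieties of fixed dimension and bounded degree
has a subsequence that converges, as currents of integration, to a positive
algebraic cycle of that dimension. The support of the cycle is the Hausdorff
limit of the subsequence \cite{bishop}.

The use of (i) to limit the dimension of intersections is familiar from
Diophantine geometry \cite{bmz}. Here we combine it with isotropy.

\begin{lemma}\label{discrete}
Let $Q$ be admissible and let $Z\subset{\cal M}$ be a closed isotropic algebraic
variety. Then every ball in $\C^n$ contains only finitely many points $\theta$
with $(e^{i\theta},-iQ\theta)\in Z$.
\end{lemma}

\pf These points form an analytic subset of $\C^n$. If the claim fails, this
subset contains a nonconstant holomorphic curve $\theta(t)$, with $t$ in a disc.
Take the smallest subspace defined over $\mathbb Q$ that contains all the vectors
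$\theta(t)-\theta(0)$. Let $k\ge1$ be its dimension, and let the columns of the
integer matrix $B$ be a basis of it. Then $\theta(t)=\theta(0)+B\psi(t)$, and by
minimality $\psi_1,\dots,\psi_k$ are linearly independent over $\mathbb Q$ modulo
constants. By (i), the Zariski closure $W$ of the curve $(e^{i\psi(t)},\psi(t))$
in $(\C^*)^k\times\C^k$ has dimension at least $k+1$.

Define an algebraic map $\iota:(\C^*)^k\times\C^k\to{\cal M}$ by
\[
\iota(v,\psi)=(w,\eta),\qquad w_j=e^{i\theta_j(0)}\prod_lv_l^{B_{jl}},\qquad
\eta=-iQ(\theta(0)+B\psi).
\]
It sends the curve into $Z$, and therefore $\iota(W)\subset Z$. By (ii), the form
\[
\iota^*\omega=-i\sum_{l,l'}(B^TQB)_{ll'}\,d\psi_l\wedge dv_{l'}/v_{l'}
\]
vanishes on the smooth part of $W$. Since $Q$ is admissible, this form is
nondegenerate on a space of dimension $2k$. Hence $\dim W\le k$, which is a
contradiction. \eop

With $Z=\Lambda$, the lemma shows that every ball contains finitely many critical
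points. We shall need a uniform version of this. For a piecewise smooth path in
$X$ define the Agmon-type length
\[
{\cal L}=\int|\nabla\Phi|\,|d\theta| .
\]

\begin{lemma}\label{barrier}
Let $Q$ be admissible. There is $c_0>0$, depending only on $Q$ and $q$, such that
every path in $X$ from $\theta$ to $\theta'$ satisfies
\begin{equation}
{\cal L}\ge c_0\,(|\theta-\theta'|-1).
\label{cost}
\end{equation}
\end{lemma}

\pf Cut the path at its successive exits from unit balls. It then suffices to
bound ${\cal L}$ from below for a path from the centre of a unit ball to its
boundary. A translation of $\theta$ changes only $a$ and the coefficients of $p$,
so we may centre the ball at the origin.

Suppose that there are data $(a^{(l)},p^{(l)})$ and such paths with
${\cal L}_l\to0$. Let $\epsilon_l(r)$ be the minimum of $|\nabla\Phi_l|$ over the
points of the $l$th path with $|\theta|=r$. Then
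$\int_0^1\epsilon_l(r)\,dr\le{\cal L}_l$. Passing to a subsequence, we have
$\epsilon_l(r)\to0$ for almost every $r\in[0,1]$.

The variety $\Lambda_l$ is an $n$-dimensional component of the zero set of the $n$
polynomials $(\eta_j-a^{(l)}_j)p^{(l)}-iw_j\partial_jp^{(l)}$. By B\'ezout's
theorem its closure in $\mathbb P^{2n}$ has degree at most $(q+1)^n$. By (iii), a
further subsequence converges to a cycle. Let $Z$ be the part of its support that
lies in ${\cal M}$. The identity $[\Lambda_l]\wedge\omega=0$ between currents on
${\cal M}$ passes to the limit, so $Z$ is isotropic.

For almost every $r$ we can choose $\theta_l$ with $|\theta_l|=r$ and
$\nabla\Phi_l(\theta_l)\to0$. Let $\theta$ be an accumulation point of the
$\theta_l$. By (\ref{grad}), $(e^{i\theta},-iQ\theta)$ is a limit of points of the
$\Lambda_l$, so it belongs to $Z$. We obtain such a point on almost every sphere
$|\theta|=r\le1$. This contradicts Lemma \ref{discrete}. \eop

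Now consider the steepest-descent flow $\dot\theta=-\overline{\nabla\Phi}$. Along
it $\dot\Phi=-|\nabla\Phi|^2$. Thus $\arg F$ is conserved, and the length
${\cal L}$ of a flow line equals the drop of $u$. By (\ref{cost}), a flow line can
travel only a bounded distance while $u$ changes by a bounded amount.

Denote the critical points by $\theta_\gamma$, and the values there by $F_\gamma$
and $u_\gamma$. Put
\[
{\cal D}_\gamma=\det\big(-iQ^{-1}\Phi''(\theta_\gamma)\big).
\]
If ${\cal D}_\gamma\ne0$, the saddle-point method produces the formal series
\begin{equation}
F_\gamma^N{\cal D}_\gamma^{-1/2}\sum_{j\ge0}c_{\gamma,j}N^{-j},\qquad
c_{\gamma,0}=1 .
\label{series}
\end{equation}
For instance, with $G=(-\Phi'')^{-1}$ and summation over repeated indices,
\[
c_{\gamma,1}=\tfrac18\Phi_{ijkl}G_{ij}G_{kl}
+\Phi_{ijk}\Phi_{lrs}\left(\tfrac18G_{ij}G_{kl}G_{rs}
+\tfrac1{12}G_{il}G_{jr}G_{ks}\right).
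\]
Its Borel transform is
\begin{equation}
\beta_\gamma(s)=\sum_{j\ge0}\frac{c_{\gamma,j}\,s^{n/2+j-1}}{\Gamma(n/2+j)} .
\label{borel}
\end{equation}

\begin{proposition}\label{thimble}
Let $Q$ be admissible. Suppose that all ${\cal D}_\gamma$ are nonzero, and that no
ratio $F_\gamma/F_{\gamma'}$ with $\gamma\ne\gamma'$ is real and positive. Then
each $\beta_\gamma$ converges for small $s>0$ and continues analytically along the
positive axis. There are integers $\nu_\gamma$, independent of $N$, such that for
every real $A$
\begin{equation}
I_N=\sum_{u_\gamma>-A}\nu_\gamma F_\gamma^N{\cal D}_\gamma^{-1/2}\,N^{n/2}
\int_0^{A+u_\gamma}e^{-Ns}\beta_\gamma(s)\,ds+O(N^{n/2}e^{-AN}).
\label{dec}
\end{equation}
There is a constant $C$ such that $\nu_\gamma\ne0$ implies
$|F_\gamma|\le Ce^{-c_0|\theta_\gamma|}$. In particular, the sum has finitely many
nonzero terms.
\end{proposition}

\pf {\it Step 1: thimbles.} Each critical point is a nondegenerate critical point
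of $u$ of index $n$. Let ${\cal J}_\gamma$ be the $n$-dimensional manifold formed
by $\theta_\gamma$ and the flow lines leaving it. Let ${\cal K}_\gamma$ be the one
formed by $\theta_\gamma$ and the flow lines arriving at it. No flow line joins
two critical points, since $\arg F$ is conserved.

By (\ref{cost}), a line leaving $\theta_\gamma$ stays in a compact subset of $X$
as long as $u\ge-A$. It cannot converge to a critical point, so it reaches the
level $-A$. Therefore ${\cal J}^A_\gamma={\cal J}_\gamma\cap\{u\ge-A\}$ is a
compact ball for $u_\gamma>-A$. The same argument for the reversed flow shows that
${\cal K}_\gamma$ is a closed submanifold of $\C^n$.

{\it Step 2: an invariant region.} Let $\rho(\theta)$ be the infimum of ${\cal L}$
over the paths in $X$ from a fixed base point to $\theta$. The continuous function
$\rho+u$ does not increase along the flow, because $\rho$ grows by at most the
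drop of $u$. Hence the open set
\[
Y=\{u<-A\}\cup\{\theta\in X:\ \rho+u<b\}
\]
is invariant under the forward flow. Here the zeros of $F$ are included in the
first set, and the flow is cut off below the level $-A-1$. By (\ref{cost}), the
set $\{\rho+u\le b,\ u\ge-A\}$ is compact. It contains finitely many critical
points.

Choose $b$ so large that ${\cal C}\subset Y$. There are only countably many
critical points, so we may also require that none of them has $\rho+u=b$.
Similarly we may assume that none has $u=-A$, since a slight increase of $A$ only
strengthens (\ref{dec}).

{\it Step 3: decomposition.} By Step 2, the deformation arguments of Morse theory
\cite[\S3]{milnor} apply to $u$ on $Y$ above the level $-A$. Across regular
levels the flow pushes any cycle down. Across a critical level, the $n$th relative
homology of the sublevel sets is generated by the thimbles of the critical points
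at that level. By Step 1 these thimbles extend inside $Y$ down to the level $-A$.
Subtracting them level by level from ${\cal C}$, we obtain a finite sum
\begin{equation}
{\cal C}=\sum_\gamma\nu_\gamma{\cal J}^A_\gamma
\quad\hbox{modulo boundaries and chains in }\{u\le-A\}.
\label{hom}
\end{equation}
All these chains are independent of $N$, and they are compact apart from the
Gaussian tail of ${\cal C}$. The form $F^Nd^n\theta$ is closed. So the integrals
of the two sides of (\ref{hom}) differ by $O(e^{-AN})$.

For $u_\gamma>-A$, the manifold ${\cal K}_\gamma$ misses $\{u\le-A\}$ and all the
other thimbles. It meets ${\cal J}_\gamma$ once, transversally. Hence $\nu_\gamma$
is the intersection number of ${\cal C}$ with ${\cal K}_\gamma$, and it does not
depend on $A$ or $b$. If $\nu_\gamma\ne0$, some point $\theta_0\in{\cal C}$ flows
to $\theta_\gamma$. Then (\ref{cost}) gives
\[
u_\gamma+c_0|\theta_\gamma|\le u(\theta_0)+c_0|\theta_0|+c_0 .
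\]
The right-hand side is bounded above on ${\cal C}$. This proves the bound on
$|F_\gamma|$.

{\it Step 4: one thimble.} This step is standard \cite{pham}. On
${\cal J}_\gamma$ we have $F=F_\gamma e^{-s}$ with $s\ge0$, and the level sets of
$s>0$ are spheres containing no critical point. So the integral over
${\cal J}^A_\gamma$ is $F_\gamma^N$ times the Laplace transform, over
$0<s<A+u_\gamma$, of the period of $d^n\theta/ds$ on these spheres. This period is
analytic for $s>0$. By the holomorphic Morse lemma, near $s=0$ it is $s^{n/2-1}$
times a convergent power series. Integrating that series term by term gives
(\ref{series}), which identifies the period with a multiple of (\ref{borel}). The
orientation of ${\cal J}_\gamma$ fixes the sign of ${\cal D}_\gamma^{-1/2}$. \eop

\section{\label{prop}Global semiclassical spin propagator}

We consider $K=\langle z_f|\hat U|z_i\rangle$ for
\begin{equation}
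\hat U=\hat R_n\hat V_n\cdots\hat R_1\hat V_1\hat R_0,\qquad
\hat R_k=e^{-i{\bf b}_k\cdot\hat{\bf s}},\qquad
\hat V_k=e^{-i\kappa_k({\bf e}_k\cdot\hat{\bf s})^2/2N}.
\label{U}
\end{equation}
The real vectors ${\bf b}_k$, the real unit vectors ${\bf e}_k$ and the real
numbers $\kappa_k\ne0$ are independent of $N$. Each factor is generated in unit
time by a Hamiltonian of the type considered in Sec.~\ref{phase}, so $T=2n+1$.

During the $k$th twist $\mu_k={\bf e}_k\cdot{\bf m}$ is conserved, and the
classical spin turns through the complex angle $\kappa_k\mu_k$. We write
$\theta_\gamma\in\C^n$ for the vector of these angles on a trajectory $\gamma$.
The weight $F_\gamma$ is defined by $e^{i{\cal R}}=F_\gamma^N$ and is given
explicitly below; as before, $u_\gamma=\ln|F_\gamma|$. If $\gamma$ passes through
the pole of the chart, $K_\gamma$ is computed in a rotated chart. We shall see
that the result does not depend on this choice.

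\begin{theorem}\label{main}
Let $Q={\rm diag}(1/\kappa_1,\dots,1/\kappa_n)$ be admissible.

{\rm (a)} For all endpoints and all $R$, only finitely many trajectories have
$|\theta_\gamma|\le R$.

{\rm (b)} For every $z_i$ and almost every $z_f$, no trajectory lies on a caustic,
and there are integers $\nu_\gamma$, independent of $N$ and not all zero, such
that for every $A$
\begin{equation}
K=\sum_{u_\gamma>-A}\nu_\gamma K_\gamma\,N^{n/2}
\int_0^{A+u_\gamma}e^{-Ns}\beta_\gamma(s)\,ds+O(N^{n/2}e^{-AN}).
\label{mainb}
\end{equation}
Here $K_\gamma$ is the term {\rm(\ref{Kg})}, with the extra phase
{\rm(\ref{dH})}, and $\beta_\gamma$ is the Borel transform {\rm(\ref{borel})} of
its series of corrections. The sum is finite: $\nu_\gamma=0$ unless
\begin{equation}
|F_\gamma|\le Ce^{-c_0|\theta_\gamma|},
\label{select}
\end{equation}
where $C$ does not depend on $\gamma$, and $c_0>0$ depends only on
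$\kappa_1,\dots,\kappa_n$.

{\rm (c)} There is an open set $\Omega$ of pairs $(z_i,z_f)$ which, for every
$z_i$, contains almost every $z_f$. Each point of $\Omega$ has a neighbourhood on
which, uniformly and for every $r\ge1$,
\begin{equation}
K=\nu K_\gamma\left[1+\frac{c_{\gamma,1}}{N}+\dots
+\frac{c_{\gamma,r-1}}{N^{r-1}}+O(N^{-r})\right].
\label{mainc}
\end{equation}
Here $\nu$ is a fixed nonzero integer, and $\gamma$ is a single trajectory that
depends holomorphically on $(z_i,\bz_f)$.
\end{theorem}

The hypothesis holds whenever the $\kappa_k$ have the same sign. This covers all
powers of the Floquet operator of the kicked top \cite{hks}, at any kick strength.
It also covers Trotter products for any quadratic spin Hamiltonian, since adding a
multiple of $\hat{\bf s}^2$ makes the quadratic part positive. For the
Lipkin-Meshkov-Glick model, for example,
\[
\hat s_+^2+\hat s_-^2=4\hat s_1^2+2\hat s_3^2-2S(S+1).
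\]
With mixed signs the hypothesis holds for almost all $(\kappa_1,\dots,\kappa_n)$,
because each of the countably many determinants $\det B^TQB$ is a nonzero
polynomial in the $1/\kappa_k$.

Part (c) shows that $N^{-1}\ln|K|$ converges on $\Omega$. It also shows that the
zeros of $K$ can accumulate only on the closed null set outside $\Omega$.

\section{\label{exact}Solari-Kochetov phase from the exact propagator}

We first write $K$ as an integral of the form (\ref{I}). The Hubbard-Stratonovich
identity, checked on each eigenvector of ${\bf e}_k\cdot\hat{\bf s}$, reads
\[
\hat V_k=\left(\frac{N}{2\pi i\kappa_k}\right)^{1/2}
\int d\theta_k\,e^{iN\theta_k^2/2\kappa_k}\,
e^{-i\theta_k{\bf e}_k\cdot\hat{\bf s}} .
\]
The integral runs along $e^{\pm i\pi/4}\mathbb R$, with the sign of $\kappa_k$.
Let $g(t;\theta)\in{\rm SL}(2,\C)$ be the spin-$1/2$ evolution in which the $k$th
twist is replaced by the rotation generated by $\theta_k{\bf e}_k\cdot\btau$. By
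(\ref{power}),
\begin{equation}
K=I_N,\qquad F=e^{i\theta^TQ\theta/2}P(\theta),\qquad
P(\theta)=x\,g(T;\theta)\,y .
\label{KI}
\end{equation}
The function $P$ is $e^{-i\sum\theta_k/2}$ times a polynomial of degree at most
$n$ in the $e^{i\theta_k}$. So $F$ has the form (\ref{F}) with $q=n$. For given
$z_i$, $P$ can vanish identically for at most one $z_f$. In that case $K=0$ and,
by the next paragraph, there are no trajectories.

For prescribed angles $\theta$ the equation of motion is linear. Its solutions are
$\Pi(t)=g(t)\Pi(0)g(t)^{-1}$. The boundary conditions in (\ref{eom}) can be met if
and only if $P(\theta)\ne0$, and then $\Pi(0)=y\,x\,g(T)/P$. On this solution,
differentiation of (\ref{KI}) gives
\[
\mu_k(\theta)=i\,\partial_k\ln P,\qquad
\partial_k\Phi=i\,(\theta_k/\kappa_k-\mu_k).
\]
Hence the trajectories are exactly the critical points of $\Phi$, and part (a)
follows from Lemma \ref{discrete}. Moreover, with
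$\kappa={\rm diag}(\kappa_k)$,
\[
{\cal D}_\gamma=\det(1-\kappa\,\partial\mu/\partial\theta).
\]

The next lemma identifies the Gaussian term of (\ref{series}) with (\ref{Kg}).

\begin{lemma}\label{SK}
Suppose that $z(t)$ and $\bz(t)$ stay finite along $\gamma$. Then
$e^{i{\cal R}}=F(\theta_\gamma)^N$. The determinant ${\cal D}_\gamma$ vanishes if
and only if $d\bz(T)/d\bz(0)=0$ at fixed $z_i$, that is, on a caustic. Otherwise,
with matching signs of the square roots,
\begin{equation}
K_\gamma=F_\gamma^N\,{\cal D}_\gamma^{-1/2}.
\label{KD}
\end{equation}
\end{lemma}

\pf Define $\ell(t)$ and $\lambda(t)$, both equal to $1$ at $t=0$, by
\[
y(t)=g(t)y=\ell\,(1,z)^T,\qquad x(t)=(1,\bz(0))\,g(t)^{-1}=\lambda\,(1,\bz).
\]
These vectors obey $\dot y=-i({\bf C}\cdot\btau)y$ and
$\dot x=ix({\bf C}\cdot\btau)$. Their product is conserved:
\begin{equation}
\lambda\ell\,(1+\bz z)=1+\bz(0)z_i .
\label{cons}
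\end{equation}
By (\ref{tau}), the first components satisfy
$\dot\ell/\ell=\frac i2(C_3-C_+z)$ and
$\dot\lambda/\lambda=-\frac i2(C_3-C_-\bz)$. Comparing with (\ref{d}) and
(\ref{dH}), we get
\begin{equation}
\frac{d}{dt}\ln\frac\ell\lambda=2i\,\delta H .
\label{key}
\end{equation}
The identity $(x\dot y-\dot xy)/(xy)=-2i\,{\bf C}\cdot{\bf m}$ gives a second
expression,
\begin{equation}
\frac{d}{dt}\ln\frac\ell\lambda
=\frac{\dot\bz z-\bz\dot z}{1+\bz z}-2i\,{\bf C}\cdot{\bf m}.
\label{key2}
\end{equation}
From now on $\ell$ and $\lambda$ are evaluated at $t=T$.

We have $P=\ell\,(1+\bz_fz(T))$. Together with (\ref{cons}) this yields
\[
\ln P=\tfrac12\big[\ln(1+\bz_fz(T))+\ln(1+\bz(0)z_i)\big]
+\tfrac12\ln(\ell/\lambda).
\]
Inserting (\ref{key2}) into (\ref{R}), we obtain
\[
i{\cal R}/N=\ln P+i\int_0^T({\bf C}\cdot{\bf m}-f)\,dt .
\]
The integrand vanishes during a rotation. During the $k$th twist it equals
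$\kappa_k\mu_k^2/2=\theta_k^2/2\kappa_k$. Thus $i{\cal R}=N\Phi(\theta_\gamma)$.

For the determinant, treat $\theta$ and $w=\bz(0)$ as independent variables.
Transport the point $(z_i,w)$ with $g(t;\theta)$. Let $\tilde\mu_k(\theta,w)$ be
the resulting value of ${\bf e}_k\cdot{\bf m}$ during the $k$th twist, and let
$\zeta(\theta,w)$ be the final value of $\bz$. We compute the Jacobian of the map
\[
(\theta,w)\mapsto(\theta-\kappa\tilde\mu,\ \zeta)
\]
by the Schur complement formula, in two ways.

First, $\zeta$ is a M\"obius function of $w$ with $\partial_w\zeta=\lambda^{-2}$.
Eliminating $w$ at fixed $\zeta$ turns $\tilde\mu$ into $\mu(\theta)$. So the
Jacobian is $\lambda^{-2}{\cal D}_\gamma$. Second, $\tilde\mu_k$ depends only on
$w$ and $\theta_1,\dots,\theta_{k-1}$. The $\theta$ block is therefore triangular
with unit diagonal. Eliminating $\theta$ at fixed $\theta-\kappa\tilde\mu=0$
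produces the nonlinear classical flow. So the Jacobian is also $d\bz(T)/d\bz(0)$.
Hence
\begin{equation}
\frac{d\bz(T)}{d\bz(0)}=\lambda^{-2}\,{\cal D}_\gamma .
\label{jac}
\end{equation}

Finally, $\Phi$ is stationary in $\theta$, so
\[
\frac iN\frac{\partial{\cal R}}{\partial z_i}
=\frac{\partial\ln P}{\partial z_i}=\frac{\bz(0)}{1+\bz(0)z_i}.
\]
Differentiate this with respect to $\bz_f$. By (\ref{cons}), (\ref{jac}) and
(\ref{key}), the square bracket in (\ref{Kg}) equals
\[
\frac{1+\bz_fz(T)}{1+\bz(0)z_i}\,\frac{d\bz(0)}{d\bz(T)}
=\frac{\lambda}{\ell}\,{\cal D}_\gamma^{-1}
=\exp\left\{-2i\int_0^T\delta H\,dt\right\}{\cal D}_\gamma^{-1}.
\]
Its square root times the extra phase factor is ${\cal D}_\gamma^{-1/2}$. \eop

The curves $z(t)$ and $\bz(t)$ are piecewise smooth, so some rotated chart avoids
both of them. A rotation of the chart leaves ${\cal D}_\gamma$ unchanged. It
multiplies $K$ and $F_\gamma^N$ by the same normalization factor. Thus (\ref{KD})
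holds for every trajectory off the caustics.

It remains to show that almost all endpoints satisfy the hypotheses of
Proposition \ref{thimble}, and that the sum (\ref{mainb}) is not empty.

\begin{lemma}\label{generic}
Fix $z_i$. For almost every $z_f$, all ${\cal D}_\gamma$ are nonzero, and no ratio
$F_\gamma/F_{\gamma'}$ with $\gamma\ne\gamma'$ is real and positive or has modulus
one. Moreover,
\begin{equation}
\limsup_{N\to\infty}N^{-1}\ln|K|>-\infty .
\label{lower}
\end{equation}
\end{lemma}

\pf The initial data with $\Pi(0)y=y$ are $\Pi(0)=y\xi$, where the row $\xi$ runs
over the complex line $\xi y=1$. The final value $\bz(T)\in\mathbb P^1$ is a
holomorphic function of $\xi$. By (\ref{jac}), ${\cal D}_\gamma$ vanishes only at
critical points of this function. Its critical values form a null set.

Any two distinct trajectories off the caustics continue to holomorphic families of
distinct trajectories over a small disc of values of $\bz_f$. Countably many such
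discs account for all pairs. On each family, stationarity gives
\[
\partial_{\bz_f}\ln F_\gamma=v_2,\qquad v=g(T)y/P=(v_1,v_2)^T .
\]
Since $xv=1$, this derivative determines $v$. It therefore determines
$\Pi(T)=vx$, and with it the whole trajectory. So $F_\gamma/F_{\gamma'}$ has
nonzero derivative on the disc. It lies on the positive axis or on the unit circle
only for a null set of $\bz_f$.

To prove (\ref{lower}), write $K=\sum_{l=0}^Nk_l\bz_f^{\,l}$. The $k_l$ are
$\binom Nl^{1/2}$ times the components of $\hat U|z_i\rangle$, a vector of norm at
least one. So some $|k_l|$ is at least $(N+1)^{-1/2}$. Let
$\langle\cdot\rangle_r$ denote the mean over the circle $|z_f|=r$. Mahler's
inequality \cite{mahler} states that
$|k_l|\,r^l\le\binom Nl\exp\langle\ln|K|\rangle_r$. Hence
\[
\langle N^{-1}\ln|K|\rangle_r\ge-\ln2-|\ln r|-\frac{\ln(N+1)}{2N}.
\]
By unitarity, $N^{-1}\ln|K|\le\frac12\ln[(1+|z_i|^2)(1+r^2)]$ on the circle.
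Fatou's lemma now shows that the upper limit in (\ref{lower}) has a finite mean on
every circle. It is therefore finite almost everywhere. \eop

\noindent{\it Proof of Theorem \ref{main}.} Part (a) was proved above. Let the
endpoints be as in Lemma \ref{generic}. Proposition \ref{thimble}, together with
(\ref{KI}) and (\ref{KD}), gives (\ref{mainb}) and (\ref{select}). If all
$\nu_\gamma$ vanished, $K$ would be $O(e^{-AN})$ for every $A$, contrary to
(\ref{lower}). This proves (b).

Above any level there are finitely many trajectories with $\nu_\gamma\ne0$, and
their values $u_\gamma$ are distinct. So exactly one of them, $\gamma$, has the
largest $u_\gamma$. Take $-A$ slightly below $u_\gamma$. Then (\ref{hom}) says
that ${\cal C}$ equals $\nu_\gamma$ times a small disc through $\theta_\gamma$,
modulo boundaries and a chain in $\{u\le-A\}$.

Keep these chains fixed and move the endpoints slightly. By continuity on the
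compact part, and by Gaussian decay on the tail, the last chain still contributes
exponentially less than $|F_\gamma|^N$. The integral over the small disc has the
uniform expansion (\ref{series}) about the continued saddle, by the holomorphic
Morse lemma with parameters. This gives (\ref{mainc}) on a neighbourhood of the
chosen endpoints. The union of these neighbourhoods is $\Omega$. \eop

As an example, take a single twist about the third axis, with no rotations. Then
$\delta H=\kappa\mu/2$ and
\[
P=e^{i\theta/2}+\bz_fz_i\,e^{-i\theta/2},\qquad
{\cal D}=1+i\kappa\left(\tfrac14-\mu^2\right).
\]
This model was studied in Refs.~\cite{stone,novaes}. For $z_fz_i\ne0$ the zeros of
$P$ are $\theta^{(0)}+2\pi l$, with ${\rm Im}\,\theta^{(0)}=-\ln|z_fz_i|$. For
large $|l|$, Rouch\'e's theorem gives a solution of $\theta=i\kappa P'/P$ at a
distance of order $1/|l|$ from the $l$th zero. Its weight is of order
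$|l|^{-1}|z_fz_i|^{2\pi l/\kappa}$. Unless $|z_fz_i|=1$ these weights are
unbounded, so the sum over all trajectories diverges. The rule (\ref{select})
removes all but finitely many of the growing terms.

The theorem also holds for $M$ coupled spins of magnitude $S$. Let each
$\hat R_k$ be a product of arbitrary one-spin rotations, and let
\[
\hat V_k=\exp\Big[-\frac{i}{2N}\sum_{\alpha,\alpha'}J^{(k)}_{\alpha\alpha'}
({\bf e}_{k\alpha}\cdot\hat{\bf s}_\alpha)
({\bf e}_{k\alpha'}\cdot\hat{\bf s}_{\alpha'})\Big],
\]
with real symmetric invertible matrices $J^{(k)}$. The hypothesis is now that the
block-diagonal matrix $Q$ with blocks $(J^{(k)})^{-1}$ is admissible. This holds,
for example, if all $J^{(k)}$ are positive definite. In (\ref{Kg}) the square
bracket becomes \cite{bg}
\[
\det\left(\frac iN\frac{\partial^2{\cal R}}
{\partial z_{i\alpha}\partial\bz_{f\alpha'}}\right)
\prod_\alpha(1+\bz_{f\alpha}z_\alpha(T))(1+\bz_\alpha(0)z_{i\alpha}).
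\]
The kinetic and boundary terms of ${\cal R}$ are summed over the spins, and
$\delta H=\sum_\alpha\nabla_\alpha f\cdot{\bf d}_\alpha$.

The proof needs only the following changes. There are $nM$ angles in place of $n$,
and $P$ is the product of the one-spin amplitudes, so Sec.~\ref{flat} applies as
it stands. Equations (\ref{cons})--(\ref{key2}) hold for each spin separately. The
$\theta$ block of the Jacobian is block triangular with unit diagonal blocks, and
(\ref{jac}) becomes
\[
\det\frac{d\bz(T)}{d\bz(0)}={\cal D}_\gamma\prod_\alpha\lambda_\alpha^{-2}.
\]
In Lemma \ref{generic} the critical values form a null set by Sard's theorem, the
gradient of $\ln F_\gamma$ again determines the trajectory, and Mahler's
inequality is applied in each variable.

\section{\label{disc}Discussion}

The Holstein-Primakoff prescription was proposed as a rule for rewriting one
formal expression as another. For the evolutions (\ref{U}) we have shown that it
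is a property of the exact propagator. It holds for almost all endpoints, on every
contributing complex trajectory, and for any fixed number of kicks, whether the
classical motion is regular or chaotic. Equation (\ref{key}) also gives the extra
phase factor a simple meaning. It is $(\ell/\lambda)^{1/2}$, the square root of
the ratio of the scale factors acquired by the ket and bra spinors.

Compared with the local results \cite{clf,dz,dlf}, we restrict the Hamiltonian but
remove the restriction to a neighbourhood of the real flow. The error in
(\ref{mainc}) is relative, and the rate $A$ in (\ref{mainb}) is arbitrary. The
step that makes this possible is Lemma \ref{barrier}. It needs no assumption on
the polynomial $p$ beyond a bound on its degree, so it applies to any integral of
the form (\ref{I}) with admissible $Q$.

Several questions remain open. The constant $c_0$ comes from a compactness
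argument, and we have no control of it as $n\to\infty$. The theorem therefore does
not cover the continuous-time limit of the Trotter products, and we have not
treated twists of degree higher than two. We have not shown that the dominant
coefficient $\nu$ is always $\pm1$, nor that the series (\ref{mainb}) converges as
$A\to\infty$ at fixed $S$. On the caustics, which belong to the excluded null set,
the term (\ref{Kg}) has to be replaced by a uniform approximation.

\end{document}
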